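\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{numtheorem}[1]{\medskip\noindent{\bf Theorem~#1.}\em}{\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Gin}{Gin}

\title{The $g$-conjecture in a stable range over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be a $(d-1)$-dimensional simplicial complex that is doubly
Cohen--Macaulay over some field, for instance a rational homology sphere. We
prove that $(g_0(\Delta),\ldots,g_k(\Delta))$ is an $M$-sequence whenever
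$d\geq(5k)^{5k}$. In this range, the first $k$ face numbers of such complexes
are therefore exactly those of simplicial $d$-polytopes. The proof does not
produce a Lefschetz element. It shows that any kernel of a general linear form
forces many standard pairs in a generic initial ideal, and that these leave
enough room in Macaulay's inequality to compensate for the kernel. We also
obtain $g_k\geq0$ in larger ranges, including $k\leq d/125$ for flag complexes.
\end{abstract}
\maketitle

\section{Introduction}

This paper uses generic initial ideals to characterize the numbers of
low-dimensional faces of doubly Cohen--Macaulay complexes. A
$(d-1)$-dimensional complex $\Delta$ is \emph{doubly Cohen--Macaulay} (2-CM)
over a field if $\Delta$ and the deletion of each single vertex are
Cohen--Macaulay of dimension $d-1$ over that field. Homology spheres
(Gorenstein* complexes) are the basic examples. Let $(h_0,\ldots,h_d)$ be the
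$h$-vector of $\Delta$, and put $g_0=1$ and $g_k=h_k-h_{k-1}$. A sequence
$(1,g_1,\ldots,g_k)$ is an \emph{$M$-sequence} if it is nonnegative and
satisfies Macaulay's inequalities $g_{e+1}\leq g_e^{\langle e\rangle}$.

By the theorems of Billera--Lee \cite{BL} and Stanley \cite{St80}, the vectors
$(g_0,\ldots,g_{\lfloor d/2\rfloor})$ of simplicial $d$-polytopes are exactly
the $M$-sequences. The $g$-conjecture asks for the same conditions for all
Gorenstein* complexes \cite[Section II.6]{St}. Bj\"orner and Swartz asked for
them for all 2-CM complexes \cite[Problem 4.2]{Sw}. The following is known.
\begin{enumerate}
\item[1.] Over any field, $(g_0,g_1,g_2)$ is an $M$-sequence for every 2-CM
complex with $d\geq3$. This was proved by Nevo \cite{Ne} using rigidity theory.
\item[2.] In characteristic two, both questions have a positive answer, by the
Lefschetz theorems of Adiprasito, Papadakis and Petrotou \cite{Ad,PP,APP}; see
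also \cite{KX}. This covers all triangulated spheres, but not all rational
homology spheres.
\item[3.] A Lefschetz theorem in every characteristic is stated in \cite{APP},
but it cannot hold in that generality. Adiprasito and Hakavuori
\cite[Appendix B]{AH} place the complete $3$-skeleton on nine vertices inside a
rational homology $6$-sphere. The face ring of this skeleton is nonzero in
degree four modulo any eight linear forms, so the sphere has no Lefschetz
element.
\end{enumerate}
Thus the numerical conjecture over an arbitrary field needs a different
argument. Our main result supplies one when the dimension is large compared with
the degree.

\begin{numtheorem}{\ref{main}}
Let $\Delta$ be a $(d-1)$-dimensional complex that is 2-CM over some field. If
$d\geq(5k)^{5k}$, then $(g_0,\ldots,g_k)$ is an $M$-sequence.
\end{numtheorem}

There is no restriction on the number of vertices or on the torsion in the
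homology of links. Extending an $M$-sequence by zeros and applying \cite{BL}
gives a complete characterization.

\begin{corollary}
Let $d\geq(5k)^{5k}$, and fix a field. The vectors $(f_0,\ldots,f_{k-1})$ of
2-CM complexes of dimension $d-1$, of homology $(d-1)$-spheres, and of
simplicial $d$-polytopes form the same set.
\end{corollary}

The linear inequalities, which we need along the way, hold in a larger range. A
\emph{missing face} is a minimal non-face.

\begin{numtheorem}{\ref{linear}}
Let $\Delta$ be as above and let $2\leq k\leq d/2$. Then $g_k\geq0$ if
$d\geq18k^3\ln(9d)$. If all missing faces of $\Delta$ have at most $m$
vertices, it suffices that $d\geq8mk\ln(18d/k)$. In particular, if $\Delta$ is
flag, then $h_0\leq h_1\leq\cdots\leq h_{\lfloor d/125\rfloor}$.
\end{numtheorem}

We do not prove the conjecture in the full range $k\leq d/2$.

Our starting point is the work of Babson, Novik and Thomas \cite{BNT}. They
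showed that the standard pairs of a reverse lexicographic generic initial ideal
have the form $b\N^{[j]}$ and are counted by the symmetric iterated Betti
numbers. For a Cohen--Macaulay complex, these numbers are just the entries of
the $h$-vector. We look instead at the standard pairs of the ideal generated by
the part of degree at most $k$.

Suppose that a general linear form has a kernel of dimension $u>0$ in degree
$k-1$ of an Artinian reduction. We show that pairs $b\N^{[j]}$ then occur at
every scale of $j$, up to a bound that grows with $d$, and in an amount
proportional to $u$. A lexicographic ideal has such pairs for at most $k$
positive values of $j$. The comparison shows that Macaulay's inequality
survives the subtraction of $u$.

Section~\ref{prelim} attaches a homology class to each element of the kernel.
In Section~\ref{cycles} we move such a class off any subspace that grows slowly
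under multiplication, and in Section~\ref{growth} we deduce
Theorem~\ref{linear}. Section~\ref{pairs} bounds the kernel in terms of
standard pairs, and Section~\ref{mac} proves Theorem~\ref{main}. The limits of
the method are discussed in Section~\ref{remarks}.

\section{Face rings and cycles}\label{prelim}

By Reisner's criterion and the universal coefficient theorem, a complex that is
2-CM over some field is 2-CM over $\Q$. We therefore work over $\Q$. Fix a 2-CM
complex $\Delta$ of dimension $d-1$ on $[n]$, so that $n\geq d+1$, and an
integer $k$ with $2\leq k\leq d/2$.

Let $S=\Q[y_1,\ldots,y_n]$ and $y^F=\prod_{v\in F}y_v$. The face ring of a
complex $X$ is $\Q[X]=S/I_X$. For a set $F$, we write $\Q[F]$ for the face ring
of the simplex on $F$. Choose linear forms $\theta_1,\ldots,\theta_{d+1}$ such
that, for each $j$, all maximal minors of the coefficient matrix of
$\theta_1,\ldots,\theta_j$ are nonzero. Put $\Theta_j=(\theta_1,\ldots,\theta_j)$.
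We use two consequences of this choice.
\begin{enumerate}
\item[(G1)] If $|F|\geq j$, then $\Q[F]/\Theta_j$ is a polynomial ring in any
$|F|-j$ of the variables $y_v$, $v\in F$.
\item[(G2)] In degrees at most $j$, the ring $S/\Theta_j$ is spanned by
squarefree monomials.
\end{enumerate}
For (G2), take a monomial divisible by $y_v^2$. Some linear form in $\Theta_j$
has coefficient $1$ at $v$ and $0$ on the rest of its support. This form
rewrites the monomial in terms of monomials with larger support.

Set
\[
R=\Q[\Delta]/\Theta_{d-2},\qquad A=\Q[\Delta]/\Theta_d,\qquad
U=\ker(\theta_{d+1}:A_{k-1}\to A_k),
\]
and let $u=\dim U$. Since $\dim A_e=h_e$, we have
\begin{equation}\label{gk}
g_k=\dim(A/\theta_{d+1}A)_k-u,\qquad g_{k+1}\leq\dim(A/\theta_{d+1}A)_{k+1}.
\end{equation}
Because $\Delta$ is 2-CM, the socle of $A$ is $A_d$ \cite[Section III.3]{St}.
Moreover, $\dim A_d=\dim H_{d-1}(\Delta)$.

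\begin{definition}
A \emph{completion} of $\Delta$ is a complex $X\supseteq\Delta$ with the same
faces of cardinality at most $k$. We write $R(X)=\Q[X]/\Theta_{d-2}$. For a
$d$-element face $F$ of $X$, let $L_F=\Q[F]/\Theta_{d-2}$.
\end{definition}

The rings $R(X)$ and $R$ agree in degrees at most $k$. By (G1), $L_F$ is a
polynomial ring in two variables, in which the $y_v$ with $v\in F$ are pairwise
linearly independent. The largest completion is defined by the generators of
$I_\Delta$ of degree at most $k$. It is the complex used by Murai and Nevo
\cite{MN} to study the case $g_k=0$.

\begin{lemma}\label{detect}
Let $X$ be a completion of $\Delta$, and let $a\in S_{k-1}$ represent a nonzero
element of $U$. There is a class in $H_{d-1}(X)$ such that every cycle in the
class has a face $F$ in its support with $a\neq0$ in $L_F$.
\end{lemma}

\begin{proof}
We use the familiar evaluation formula for the degree map; compare
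\cite{Lee,KX}. For a $(d-1)$-set $\tau$, let $[\tau]$ be the corresponding
minor of $\theta_1,\ldots,\theta_{d-1}$. For $F=\{v_1<\cdots<v_d\}$, let
$p_F\in\Q^n$ have coordinate $(-1)^{i-1}[F\setminus v_i]$ at $v_i$ and $0$
outside $F$. The forms $\theta_1,\ldots,\theta_{d-1}$ vanish at $p_F$, and
$\theta_d$ does not. For a chain $Z=\sum Z_FF$ and $f\in S_d$, put
\[
\deg_Z(f)=\sum_F Z_F\,\frac{f(p_F)}{\theta_d(p_F)\,y^F(p_F)}.
\]
This functional vanishes on $\Theta_{d-1}$ and on the Stanley--Reisner ideal of
any complex that supports $Z$. Also,
$\deg_Z(\theta_dy^\tau)=(\partial Z)_\tau/[\tau]$. By (G2), it therefore
vanishes on $\Theta_d$ when $Z$ is a cycle.

Since $\deg_Z(y^F)=Z_F/\theta_d(p_F)$, the resulting map
$H_{d-1}(\Delta)\to A_d^*$ is injective, hence bijective. As the socle of $A$
is $A_d$, there are a cycle $Z$ of $\Delta$ and a form $f$ with
$\deg_Z(af)\neq0$.

The product $\theta_{d+1}a$ has degree $k$, so it lies in $I_X+\Theta_d$. Let
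$\nu$ be a face of $X$ with $d+1$ vertices. Then $\Q[\nu]/\Theta_d$ is a domain
in which $\theta_{d+1}\neq0$. Thus $a=0$ in this ring, and
$\deg_{\partial\nu}(af)=0$. It follows that $\deg_{Z'}(af)\neq0$ for every
cycle $Z'$ homologous to $Z$ in $X$. So $a(p_F)\neq0$ for some $F$ in the
support of $Z'$, and evaluation at $p_F$ factors through $L_F$.
\end{proof}

\section{Cycles of minimal support}\label{cycles}

Fix a completion $X$ and a real number $\lambda\geq3$, and put $r=k-1$.

\begin{definition}
A subspace $V\subseteq R_{k-1}$ is \emph{slow} if
\[
\dim\varphi(R_1V)\leq\lambda\dim\varphi(V)
\]
for every homomorphism $\varphi$ from $R(X)$ to a graded algebra. A $d$-element
face $F$ of $X$ is \emph{active} if $V$ has nonzero image in $L_F$.
\end{definition}

\begin{proposition}\label{push}
Let $V$ be slow. Suppose that the missing faces of $X$ have at most $m$
vertices, and that every face containing an active face has at most $d-1+w$
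vertices, where $m\geq2$ and $w\geq1$. If
\begin{equation}\label{range}
d\geq2wmk(\lambda+1)\ln(6\lambda d/k),
\end{equation}
then every class in $H_{d-1}(X)$ contains a cycle with no active face in its
support.
\end{proposition}

Choose a cycle $Z$ in the given class with as few active faces as possible. Let
$\C$ be the set of these faces, and suppose that $\C\neq\emptyset$. Write
$\C_\sigma=\{F\in\C:\sigma\subseteq F\}$. For $\G\subseteq\C$, let $\alpha(\G)$
and $\beta(\G)$ be the dimensions of the images of $V$ and of $R_1V$ in
$\prod_{F\in\G}L_F$. Both are positive if $\G\neq\emptyset$, and
$\beta(\G)\leq\lambda\alpha(\G)$.

Let $\G',\G''\subseteq\G$. If a vertex $v$ lies in every member of $\G'$ and in
no member of $\G''$, then
\begin{equation}\label{split}
\beta(\G)\geq\alpha(\G')+\beta(\G'').
\end{equation}
Indeed, $y_vV$ vanishes on $\G''$, and its image on $\G'$ has dimension
$\alpha(\G')$.

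We first find a set $\sigma$ for which $\beta(\C_\sigma)$ is bounded
independently of $n$. We then show that enlarging $\sigma$ makes it decrease
geometrically.

\begin{lemma}\label{start}
There is an $r$-set $\rho$ with
$1\leq\alpha(\C_\rho)\leq(2e\lambda d/r)^{2r}$.
\end{lemma}

\begin{proof}
Let $N_i$ be the number of $i$-sets contained in members of $\C$. By (G2),
$\alpha(\C)\leq N_r$.

Fix any linear order on the vertices, and let $\C^T$ consist of the members of
$\C$ that have $T$ as an initial segment. For $|T|<d$, split $\C^T$ according
to the next vertex $v$. Applying (\ref{split}) to these vertices in increasing
order gives
\[
\sum_v\alpha(\C^{T\cup v})\leq\beta(\C^T)\leq\lambda\alpha(\C^T).
\]
By iteration, at most $\lambda^{2r}N_r$ sets of size $2r$ are initial segments
of members of $\C$. For a uniformly random order, a given $2r$-subset of a
member is initial in that member with probability $1/\binom d{2r}$. Hence
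$N_{2r}\leq\binom d{2r}\lambda^{2r}N_r$.

By (G2) again, $\alpha(\C_\rho)$ is at most the number of $r$-sets $\rho'$ such
that $\rho\cup\rho'$ lies in a member of $\C$. Consequently
$\sum_{|\rho|=r}\alpha(\C_\rho)\leq\binom{2r}r^2N_{2r}$. This sum has $N_r$
nonzero terms, so one of them is at most
$\binom{2r}r^2\binom d{2r}\lambda^{2r}\leq(2e\lambda d/r)^{2r}$.
\end{proof}

\begin{lemma}\label{drop}
Suppose that $\C_\sigma\neq\emptyset$ and $w(|\sigma|+r)<d$. Then there is a
set $\sigma'\supseteq\sigma$ with $|\sigma'|\leq|\sigma|+m-1$ and
\[
1\leq\beta(\C_{\sigma'})\leq\frac{\lambda}{\lambda+1}\,\beta(\C_\sigma).
\]
\end{lemma}

\begin{proof}
Let $C=\sum_{F\in\C_\sigma}Z_FF$. We first bound the support of $\partial C$.
Suppose that $F\in\C_\sigma$, that $v\in F\setminus\sigma$, and that
$F\setminus v$ occurs in $\partial C$. Since $\partial Z=0$, the set
$F\setminus v$ lies in a face $F'\notin\C_\sigma$ of the support of $Z$. As
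$F'\supseteq\sigma$, this face is not active. So $V$ vanishes in $L_{F'}$, and
hence in
\[
\Q[F\setminus v]/\Theta_{d-2}=L_F/(y_v).
\]
A nonzero form of degree $r$ in $L_F$ is divisible by at most $r$ of the $y_v$.
Thus each $F$ has at most $r$ such vertices $v$, and $\partial C$ has at most
$(|\sigma|+r)|\C_\sigma|$ faces in its support.

Let $\Sigma$ be the union of the members of $\C_\sigma$. We claim that
$\Sigma\notin X$. Otherwise $d\leq|\Sigma|\leq d-1+w$, and each face in the
support of $\partial C$ omits at most $w$ vertices of $\Sigma$. Some
$v\in\Sigma$ is then omitted by at most
\[
w(|\sigma|+r)|\C_\sigma|/d<|\C_\sigma|
\]
of these faces. Let $v*{}$ denote coning in the simplex $\Sigma$, with faces
that contain $v$ sent to zero. The cycle
\[
Z-\partial(v*C)=Z-C+v*\partial C
\]
has fewer active faces than $Z$, a contradiction.

Hence $\Sigma$ contains a missing face of $X$. Inside it, choose a minimal set
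$\mu$ that lies in no member of $\C_\sigma$. Then $2\leq|\mu|\leq m$. Pick
$v\in\mu$, and put $\sigma_1=\sigma\cup v$ and
$\sigma_2=\sigma\cup(\mu\setminus v)$. Both $\C_{\sigma_1}$ and
$\C_{\sigma_2}$ are nonempty, and no member of $\C_{\sigma_2}$ contains $v$. By
(\ref{split}),
\[
\beta(\C_\sigma)\geq\lambda^{-1}\beta(\C_{\sigma_1})+\beta(\C_{\sigma_2}).
\]
So one of $\sigma_1,\sigma_2$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{push}]
Put $\ell=\ln(6\lambda d/k)$, and take $\rho$ from Lemma~\ref{start}. Since
$(r/k)^r\geq1/e$, we have
\[
\beta(\C_\rho)\leq\lambda(2e\lambda d/r)^{2r}\leq(2e\lambda d/k)^{2k}
\leq e^{2k\ell}.
\]
Let $t=\lfloor2k(\lambda+1)\ell\rfloor+1$. Starting from $\rho$, apply
Lemma~\ref{drop} $t$ times. This is allowed by (\ref{range}), because at each
application
\[
|\sigma|+r\leq2r+(m-1)(t-1)<2mk(\lambda+1)\ell.
\]
As $\lambda/(\lambda+1)\leq e^{-1/(\lambda+1)}$, we reach a set $\sigma$ with
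$1\leq\beta(\C_\sigma)\leq e^{2k\ell-t/(\lambda+1)}<1$. This contradiction
shows that $\C=\emptyset$.
\end{proof}

\section{Growth of subspaces}\label{growth}

We apply Proposition~\ref{push} to a subspace that is extremal for growth. This
is the device behind Harder--Narasimhan filtrations, and behind Petridis's
proof of Pl\"unnecke's inequality \cite{Pe}.

\begin{lemma}\label{poly}
If $E$ is a space of forms of degree $k-1$ in a polynomial ring $P$ with $c$
variables, then $\dim P_1E\geq\frac{c+k-1}{k}\dim E$.
\end{lemma}

\begin{proof}
Passing to initial terms, we may assume that $E$ is spanned by monomials. Let
each monomial $x^a\in E$ send weight $a_i+1$ to $x_ix^a$, for every $i$. It
sends $c+k-1$ in total, and a monomial of degree $k$ receives at most $k$.
\end{proof}

\begin{proposition}\label{expand}
Let $\lambda\geq3$. Suppose that
\begin{equation}\label{cubic}
d\geq2\lambda^2k^3\ln(3\lambda d),
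\end{equation}
or that the missing faces of $\Delta$ have at most $m$ vertices and
{\upshape(\ref{range})} holds with $w=1$. Then there is a subspace
$V\subseteq R_{k-1}$ with the following properties.
\begin{enumerate}
\item[(a)] For every subspace $E\subseteq R_{k-1}$,
\[
\dim\,(R_1E+R_1V)/R_1V\geq\lambda\dim\,(E+V)/V.
\]
\item[(b)] The image $\overline V$ of $V$ in $A_{k-1}$ satisfies
$\overline V\cap U=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $V$ to maximize $\lambda\dim V-\dim R_1V$. Comparing $V$ with $E+V$
gives (a). Comparing it with $V_0=V\cap\ker\varphi$ gives
\[
\dim\varphi(R_1V)\leq\dim R_1V-\dim R_1V_0\leq\lambda\dim\varphi(V).
\]
So $V$ is slow for every completion $X$.

Under the second hypothesis, take $X=\Delta$ and $w=1$. Under the first, take
the largest completion and $m=k$. If $\Sigma\in X$ contains an active face,
then $V$ has nonzero image in $\Q[\Sigma]/\Theta_{d-2}$, a polynomial ring in
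$c=|\Sigma|-d+2$ variables. Slowness and Lemma~\ref{poly} give
$c+k-1\leq\lambda k$. We may therefore take $w=(\lambda-1)k$, and
(\ref{cubic}) implies (\ref{range}).

In both cases Proposition~\ref{push} applies. Together with
Lemma~\ref{detect}, it shows that no element of $V$ represents a nonzero
element of $U$.
\end{proof}

\begin{theorem}\label{linear}
Let $\Delta$ be a $(d-1)$-dimensional complex that is 2-CM over some field, and
let $2\leq k\leq d/2$. Then $g_k\geq0$ if $d\geq18k^3\ln(9d)$. If all missing
faces of $\Delta$ have at most $m$ vertices, it suffices that
$d\geq8mk\ln(18d/k)$. In particular, if $\Delta$ is flag, then
$h_0\leq h_1\leq\cdots\leq h_{\lfloor d/125\rfloor}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{expand} with $\lambda=3$, and let $p=\dim R_{k-1}/V$. By
(a), $\dim R_k/R_1V\geq3p$. Factoring out $\theta_{d-1}$ and $\theta_d$ lowers
this dimension by at most $2p$. Hence
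\[
\dim A_k/A_1\overline V\geq p\geq\dim A_{k-1}/\overline V.
\]
By (b), $\dim A_1\overline V\geq\dim\overline V$. Adding these inequalities
gives $h_k\geq h_{k-1}$. For the last assertion, note that $g_1=n-d-1\geq0$,
and that $x\geq16\ln(18x)$ for $x\geq125$.
\end{proof}

\section{Standard pairs}\label{pairs}

Write $R=\Q[z_1,\ldots,z_N]/I$ in generic coordinates. We allow $I$ to contain
linear forms, so $N$ may be taken as large as we wish. We choose
$\theta_{d-1},\theta_d,\theta_{d+1}$ to represent $z_1,z_2,z_3$. Following
\cite{BNT}, we use the reverse lexicographic order with
$z_N\succ\cdots\succ z_1$, and let $B$ be the set of monomials outside
$\Gin(I)$. Put $R^{(l)}=R/(z_1,\ldots,z_l)$. The following facts are standard
\cite[Chapter 15]{E}.
\begin{enumerate}
\item[(B1)] $B$ is closed under taking divisors. It is \emph{shifted}, that is,
closed under replacing a factor $z_b$ by $z_a$ with $a<b$.
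\item[(B2)] The monomials of $B$ in $z_{l+1},\ldots,z_N$ form a basis of
$R^{(l)}$.
\item[(B3)] The monomials $x$ in $z_i,\ldots,z_N$ with $z_ix\in B$ form a basis
of $R^{(i-1)}/(0:z_i)$.
\end{enumerate}
We may also assume that $\dim R^{(l)}_k$ is as small as possible among
quotients by $l$ linear forms. By intersecting finitely many open sets, we may
assume that all these properties hold after any permutation of the coordinates.

\begin{definition}
Write a monomial of degree at most $k$ as $ab$, with $a$ in $z_1,\ldots,z_j$
and $b$ in $z_{j+1},\ldots,z_N$. It is \emph{$j$-free} if
$z_j^{k-\deg b}b\in B$. For $i<j$, let $\varepsilon(i,j)$ be the number of
monomials $x$ of degree $k-1$ in $z_{i+1},\ldots,z_N$ such that $z_ix\in B$ and
$x$ is not $j$-free.
\end{definition}

By (B1), the $j$-free monomials form a shifted subset of $B$. In the language
of \cite{BNT}, consider the ideal generated by $\Gin(I)_{\leq k}$. The $j$-free
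monomials are those of degree at most $k$ in its standard pairs $b\N^{[t]}$
with $t\geq j$. The monomials counted by $\varepsilon(i,j)$ lie in its standard
pairs with $i\leq t<j$.

The next proposition lifts information from general linear sections of $R$ to
$R$ itself. In this respect it resembles the lifting theorems for general
hyperplane sections, as in \cite{HU}.

\begin{proposition}\label{lift}
Suppose that $j\geq(k+1)i$, and that {\upshape(\ref{cubic})} holds for
$\lambda=2i\geq3$. Then
\[
u\leq4(k+1)\,\varepsilon(i,j).
\]
\end{proposition}

\begin{proof}
Throughout the proof, we discard all components of degree greater than $k$. Let
$F\subseteq R$ be the span of the $j$-free monomials. It is the truncation of a
free module over $\Q[z_1,\ldots,z_j]$. For a set $W$ of variables, define an
ideal $\widetilde W$ of $R$ by
\[
\widetilde W_e=\{a\in R_e: R_{k-e}\,a\subseteq WR\}.
\]

\emph{Step 1. If $W$ is a proper subset of $\{z_1,\ldots,z_j\}$, then
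$F\cap\widetilde W=WF$.} After permuting the first $j$ coordinates, we may
assume that $W=\{z_1,\ldots,z_l\}$ with $l<j$. Let $f$ be a nonzero combination
of $j$-free monomials of degree $e$ that avoid $W$. Then $z_j^{k-e}f$ is a
nonzero combination of monomials of $B$ that avoid $W$. By (B2), it is not in
$WR$. So $f\notin\widetilde W$.

\smallskip
Choose disjoint $i$-element subsets $W_1,\ldots,W_{k+1}$ of
$\{z_1,\ldots,z_j\}$, with $W_1=\{z_1,\ldots,z_i\}$. Put
$M=\bigcap_t\widetilde W_t$. No monomial of degree at most $k$ involves all the
sets $W_t$. Step 1 therefore gives $F\cap M=0$. Let
\[
q=\dim R_{k-1}/(F+M)_{k-1}.
\]

\emph{Step 2. We have $q\leq(k+1)\varepsilon(i,j)$.} We first show that
\begin{equation}\label{glue}
F+M=\bigcap_t\,(F+\widetilde W_t).
\end{equation}
Suppose that $a-f_t\in\widetilde W_t$ with $f_t\in F$, for every $t$. Since
$2i<j$, Step 1 applies to $W_s\cup W_t$ and gives
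$f_s-f_t\in(W_s\cup W_t)F$. Thus a monomial that avoids both $W_s$ and $W_t$
has the same coefficient in $f_s$ and $f_t$. Hence there is an $f\in F$ with
$f-f_t\in W_tF$ for all $t$. Then $a-f\in M$, which proves (\ref{glue}).

By symmetry, it remains to show that $F+\widetilde W_1$ has codimension at most
$\varepsilon(i,j)$ in degree $k-1$. Let $K$ be the kernel of
$z_i:R^{(i-1)}_{k-1}\to R^{(i-1)}_k$. This map has the largest rank among
multiplications by linear forms. So $zK\subseteq z_iR^{(i-1)}$ for every linear
form $z$: otherwise $z_i+cz$ would have larger rank for general $c\in\Q$. (This
observation goes back to Kronecker and is also used in \cite{Ad}.) Thus the
preimage of $K$ in $R$ lies in $\widetilde W_1$. By (B3),
$(R/\widetilde W_1)_{k-1}$ is spanned by the monomials $x$ in
$z_{i+1},\ldots,z_N$ with $z_ix\in B$. All but $\varepsilon(i,j)$ of them lie
in $F$.

\smallskip
Take $V$ from Proposition~\ref{expand}, and let $p=\dim\,(M_{k-1}+V)/V$.

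\smallskip
\emph{Step 3. We have $p\leq q$.} Since $M_k\subseteq W_1R$, the space of
tuples $(a_1,\ldots,a_i)\in R_{k-1}^i$ with $\sum z_ta_t\in M_k$ maps onto
$M_k$. The tuples with all entries in $F+M$ form a subspace of codimension at
most $iq$. For such a tuple, write $a_t=f_t+m_t$. Then
$\sum z_tf_t\in F\cap M=0$, so $\sum z_ta_t\in W_1M_{k-1}$. Hence
$\dim M_k/W_1M_{k-1}\leq iq$. As $R_1M_{k-1}\subseteq M_k$, property (a) yields
\[
2ip\leq\dim\,(R_1M_{k-1}+R_1V)/R_1V\leq ip+iq.
\]

\emph{Step 4. We have $u\leq p+3q$.} The space of relations
$z_1a_1+z_2a_2+z_3a_3=0$ with $a_t\in R_{k-1}$ maps onto $U$ by taking the
class of $a_3$. The relations with all $a_t\in F+M$ have codimension at most
$3q$. Their image $U_0\subseteq U$ therefore has dimension at least $u-3q$. For
such a relation, write $a_t=f_t+m_t$. Again $\sum z_tf_t=0$, and freeness gives
$f_3\in z_1F+z_2F$. So $U_0$ lies in the image of $M_{k-1}$ in $A$. By property
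(b), $\dim U_0\leq p$.

\smallskip
Steps 2--4 give $u\leq4q\leq4(k+1)\varepsilon(i,j)$.
\end{proof}

\section{Macaulay's inequalities}\label{mac}

Every integer $x\geq0$ has a unique expansion
\[
x=\sum_{e=1}^k\binom{t_e+e-1}{e},\qquad t_k\geq\cdots\geq t_1\geq0.
\]
We call the $t_e$ the \emph{parameters} of $x$. Let $\gamma(x)$ be the integer
with parameters $\max(t_e-1,0)$. Macaulay's function is
\begin{equation}\label{macfun}
x^{\langle k\rangle}=\sum_{e=1}^k\binom{t_e+e}{e+1}=\sum_{l\geq0}\gamma^l(x).
\end{equation}

List the monomials of degree $k$ in variables $\xi_1<\xi_2<\cdots$ in
increasing lexicographic order, comparing the largest variables first. The
first $x$ monomials fall into blocks indexed by $e$. Block $e$ consists of
\begin{equation}\label{block}
\xi_{t_k+1}\cdots\xi_{t_{e+1}+1}\cdot
\{\text{monomials of degree $e$ in }\xi_1,\ldots,\xi_{t_e}\}.
\end{equation}
So $\gamma^l(x)$ counts the monomials among the first $x$ that avoid
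$\xi_1,\ldots,\xi_l$. In particular, $0\leq\gamma(x+1)-\gamma(x)\leq1$.

Green's restriction theorem \cite{Gr} states that
$\dim(G/zG)_k\leq\gamma(\dim G_k)$ for a standard graded algebra $G$ and a
general linear form $z$. We use it for Borel-fixed ideals, in the following
form.
\begin{enumerate}
\item[(B4)] In a shifted set of $x$ monomials of degree $k$, at most
$\gamma(x)$ avoid the first variable.
\end{enumerate}

\begin{lemma}\label{lip}
If every nonzero parameter of $x$ is at least $2kl$, then for $0\leq x'\leq x$,
\[
x-x'\leq2\bigl(\gamma^l(x)-\gamma^l(x')\bigr).
\]
\end{lemma}

\begin{proof}
Consider the monomials in positions $x'+1,\ldots,x$ that lie in a given
nonempty block (\ref{block}). The common prefix avoids $\xi_1,\ldots,\xi_l$.
Removing it leaves a set $H$ that is closed under replacing a variable by a
larger one among $\xi_1,\ldots,\xi_{t_e}$.

If $a<b$ and a member of $H$ has a larger exponent at $\xi_a$ than at $\xi_b$,
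then exchanging the two exponents gives another member. So the average exponent
of $\xi_a$ on $H$ is nondecreasing in $a$. The average total exponent of
$\xi_1,\ldots,\xi_l$ is thus at most $el/t_e\leq1/2$. Hence at least half of
the members of $H$ avoid these variables. Now sum over the blocks.
\end{proof}

\begin{proposition}\label{step}
If $d\geq(5K)^{5K}$, where $K=k+1$, then $g_k\geq0$ and
$g_{k+1}\leq g_k^{\langle k\rangle}$.
\end{proposition}

\begin{proof}
We first check that (\ref{cubic}) holds for all $\lambda\leq2(3K)^{2K}$. Its
right side is then at most $16K^3(3K)^{4K}\ln d$. Since $d/\ln d$ is
increasing, it suffices to consider $d=(5K)^{5K}$. There the required
inequality is
\[
(5K)^K(5/3)^{4K}\geq80K^4\ln(5K),
\]
which holds for $K\geq3$. In particular, $g_k\geq0$ by Theorem~\ref{linear}.

For $l\geq3$, put
\[
n_l=\dim R^{(l)}_k,\qquad \bar n_l=\gamma^{l-3}(g_k),\qquad D_l=n_l-\bar n_l.
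\]
Divide each monomial of $B$ of degree $k+1$ in $z_4,\ldots,z_N$ by its smallest
variable. With (\ref{gk}), (B1) and (B2), this gives
$g_{k+1}\leq\sum_{l\geq3}n_l$. By (\ref{macfun}), it suffices to prove that
$\sum_{l\geq3}D_l\leq0$.

We have $D_3=u$. By (B4) and the bounds on the increments of $\gamma$, we also
have $D_{l+1}\leq\max(D_l,0)$. So $D_l\leq u$ for all $l$, and the sequence
stays nonpositive once it becomes so. This settles the case $u=0$. For $u>0$,
it suffices to find $J\geq3$ such that
\begin{equation}\label{goal}
D_j\leq-u\qquad\text{for all }J\leq j\leq2J.
\end{equation}

Let $t_1,\ldots,t_k$ be the parameters of $g_k$, and put $c=8kK$. The open
intervals $(13Kc^a,13Kc^{a+1})$ with $0\leq a\leq k$ are disjoint. One of them,
say $(l,cl)$, contains none of the $k$ numbers $t_e+3$. Set
\[
i=2l,\qquad J=Ki.
\]
Suppose that (\ref{goal}) fails at some $j\in[J,2J]$. Let $n'_l$ be the number
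of $j$-free monomials of degree $k$ in $z_{l+1},\ldots,z_N$. We estimate
$n_l-n'_l$ in two ways.

The $j$-free monomials form a shifted set. It contains every monomial of $B$ of
degree $k$ in $z_{j+1},\ldots,z_N$. By (B4),
\[
\gamma^{j-l}(n'_l)\geq n_j>\bar n_j-u=\gamma^{j-l}(\bar n_l)-u.
\]
By the choice of $l$, each nonzero parameter of $\bar n_l$ is at least
$(c-1)l\geq2k(j-l)$. Lemma~\ref{lip} now gives $n'_l\geq\bar n_l-2u$. Since
$D_l\leq u$, we conclude that
\[
n_l-n'_l\leq3u.
\]

On the other hand, let $x$ be a monomial counted by $\varepsilon(i,j)$, and let
$l<a\leq i$. Then $z_ax$ lies in $B$, avoids $z_1,\ldots,z_l$, and is not
$j$-free. Different pairs $(a,x)$ give different monomials. Also
$2i\leq52Kc^k\leq2(3K)^{2K}$, so Proposition~\ref{lift} applies. Hence
\[
n_l-n'_l\geq l\,\varepsilon(i,j)\geq\frac{lu}{4K}\geq\frac{13}{4}\,u.
\]
The two estimates contradict each other, which proves (\ref{goal}).
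\end{proof}

\begin{theorem}\label{main}
Let $\Delta$ be a $(d-1)$-dimensional complex that is 2-CM over some field. If
$d\geq(5k)^{5k}$, then $(g_0,\ldots,g_k)$ is an $M$-sequence.
\end{theorem}

\begin{proof}
We have $g_1=n-d-1=\dim(A/\theta_{d+1}A)_1\geq0$. Hence
\[
g_2\leq\dim(A/\theta_{d+1}A)_2\leq\binom{g_1+1}2=g_1^{\langle1\rangle}.
\]
Theorem~\ref{linear} gives $g_e\geq0$ for $2\leq e\leq k$.
Proposition~\ref{step} gives $g_{e+1}\leq g_e^{\langle e\rangle}$ for
$2\leq e<k$.
\end{proof}

\section{Remarks and questions}\label{remarks}

We end with the two restrictions on the range. The first is intrinsic to
Section~\ref{cycles}.

\begin{example}
Let $\Delta$ be the join of $2k-1$ boundaries of $(k-1)$-simplices, so that
$d=(2k-1)(k-1)$. Its missing faces have $k$ vertices, so its only completion is
$\Delta$ itself. The ring $R$ is generated by $2k+1$ linear forms. By
Lemma~\ref{poly}, every graded quotient $G$ of $R$ satisfies
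$\dim G_k\leq3\dim G_{k-1}$. Thus $R_{k-1}$ is slow and every facet is active,
although $H_{d-1}(\Delta)\neq0$. For general complexes, the conclusion of
Proposition~\ref{push} therefore requires $d$ to be at least of order $k^2$.
\end{example}

The second restriction arises in Section~\ref{mac}. Proposition~\ref{lift}
compares scales $i$ and $j$ whose ratio is at least $k+1$, and we need $k+1$
disjoint ranges of this kind to avoid the parameters of $g_k$. This is the only
source of the exponential bound.

\begin{question}
Does Theorem~\ref{main} hold when $d$ exceeds a fixed polynomial in $k$?
\end{question}

Our results do not reach the middle degree. In particular, they do not decide
whether $g_3\geq0$ for every five-dimensional rational homology sphere.

\end{document}
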